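\documentclass[a4paper, 11pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cfr}{C^{\mathrm{fr}}(\rho)}
\newcommand{\rect}{\mathrm{Rect}_{(0,\dots,0)}^{(n_1,\dots,n_r)}}

\begin{document}
\title{Stable free lattices over a local UFD and divisors of the ideal of reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan proved that the stable free lattices in a two-dimensional, residually reducible and residually multiplicity-free representation over a complete local UFD form a rectangle, up to homothety. We give a short and self-contained proof of this theorem. One basis diagonalizes all stable free lattices at once, and in this basis the theorem becomes a statement about the divisors of a single element. As an application, we compute in a few lines the Galois invariants which enter Yan's control theorem for Hida deformations.
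\end{abstract}

\tableofcontents

\section{Introduction}

Let $\rho$ be an irreducible two-dimensional representation of a group $G$ over the field of fractions of a complete discrete valuation ring, and suppose that $\rho$ preserves a lattice. The homothety classes of stable lattices span a subtree of Serre's tree \cite{Se}. When the residual representation has two distinct characters as its constituents, this subtree is a segment (cf.\ \cite[\S 17]{Ma}), and its two ends give the lattices of Ribet's lemma \cite[Proposition 2.1]{Ri}.

Over a discrete valuation ring, this picture has been extended to higher dimension by Bella\"iche--Graftieaux \cite{BG}, and to equal residual characters by Bella\"iche--Chenevier \cite{BC14} and Ophir--Weiss \cite{OW}. Iwasawa theory calls for coefficient rings of larger Krull dimension. Yan classified the stable free lattices first for certain Hida families \cite{Y19}, and then over an arbitrary complete local UFD \cite[Theorem 1.1]{Y21}. The purpose of this paper is to give a simpler proof of the latter theorem.

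We now fix the setting. Let $(R,\m)$ be an $\m$-adically complete local UFD and put $K=\mathrm{Frac}(R)$. Consider a representation $\rho\colon G\to\mathrm{Aut}_K(V)$ with $\dim_K V=2$, subject to the four conditions of \cite{Y21}:
\begin{description}
\item[\normalfont (Ir)] No line of $V$ is $G$-stable.
\item[\normalfont (Lat-fr)] Some $R$-free lattice of $V$ is $G$-stable.
\item[\normalfont (Red)] There are characters $\psi,\psi'\colon G\to(R/\m)^\times$ with $\tr\rho\equiv\psi+\psi' \pmod{\m}$.
\item[\normalfont ($G$-dist)] $\psi\neq\psi'$.
\end{description}
The \emph{ideal of reducibility} $J$ is the smallest ideal of $R$ modulo which $\tr\rho$ is a sum of two characters. Its existence is part of Lemma \ref{red} below.

Two graphs will be compared.
\begin{itemize}
\item The vertices of $\Cfr$ are the homothety classes $[T]$ of stable free lattices. An edge goes from one class to another when they have representatives $T\subset T'$ such that $\mathrm{char}_R(T'/T)$ is a prime ideal of height one.
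\item The vertices of the rectangle $\rect$ are the $j=(j_1,\dots,j_r)\in\mathbb{Z}^r$ with $0\le j_i\le n_i$. Two of them are adjacent when they differ by $\pm1$ in one coordinate and agree in the others. We write $j\le j'$ if $j_i\le j_i'$ for every $i$. For $r=0$ the rectangle is a point.
\end{itemize}

\begin{thm}[Yan {\cite[Theorem 1.1]{Y21}}]\label{main}
Assume (Ir), (Lat-fr), (Red), ($G$-dist) and $\mathrm{char}\,R/\m\neq2$. Write $\tr\rho \bmod J=\vartheta+\vartheta'$ with characters $\vartheta,\vartheta'\colon G\to(R/J)^\times$.
\begin{enumerate}
\item[(1)] The graph $\Cfr$ is isomorphic to a rectangle.
\item[(2)] More precisely, let $\p_1,\dots,\p_r$ $(r\ge0)$ be the height-one primes containing $J$, and put $n_i=\ord_{\p_i}J_{\p_i}$. There is an isomorphism of graphs
\[
\Phi_\vartheta\colon \Cfr\xrightarrow{\ \sim\ }\rect
\]
for which the following conditions on two vertices $j,j'$ are equivalent:
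\begin{enumerate}
\item[(i)] $j\le j'$.
\item[(ii)] The classes $\Phi_\vartheta^{-1}(j)$ and $\Phi_\vartheta^{-1}(j')$ have respective representatives $T\subset T'$ such that $T'/T$ is a quotient of $R/J\,(\vartheta)$.
\end{enumerate}
For any $T\subset T'$ as in (ii), we have $T'/T\cong R/\p_1^{j_1'-j_1}\cdots\p_r^{j_r'-j_r}\,(\vartheta)$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the one in \cite[\S\S 2--3]{Y21}. It applies the theorem for discrete valuation rings to each $R_\p$, glues the resulting segments, and so classifies the stable reflexive lattices. It then propagates freeness through the rectangle from one given free lattice, and finally recovers $T'/T$ from its localizations.

Our proof needs none of these steps. We choose one basis $v,v'$ of $V$ and show that the stable free lattices are, up to homothety, exactly
\[
T_x=Rx^{-1}v\oplus Rv',\qquad x \text{ a divisor of } \gcd(J).
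\]
Every assertion of the theorem is then read off from a diagonal matrix. The only facts we quote are Hensel's lemma and the freeness of finitely generated projective modules over a local ring. In particular the case of a discrete valuation ring is a consequence of the proof.

The ingredients are not new. The description of $J$ by off-diagonal entries (Lemma \ref{red}) is due to Bella\"iche--Chenevier \cite[Lemme 1]{BC06}, who also rescale such entries over a UFD in order to construct free lattices \cite[\S 1.6]{BC09}. Splitting lattices by idempotents, and expressing stability by conditions on the summands, is the standard method for graduated orders; see Plesken \cite[Remark II.4]{Pl}, and Forr\'as \cite[\S 2]{Fo} for regular local rings of dimension at most two. The splitting also occurs in \cite[Lemmas 3.4 and 3.5]{Y21}, where it serves to prove freeness after the classification is complete. Our contribution is to observe that, when used at the outset, it gives the whole theorem.

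We construct the basis in \S 2 and prove Theorem \ref{main} in \S 3. In \S 4 we use the lattices $T_x$ to compute Galois invariants.

\begin{notation}
A lattice is a finitely generated $R$-submodule of $V$ which spans $V$. For a finitely generated torsion module $M$ we put $\mathrm{char}_R(M)=\prod_\p\p^{\mathrm{length}\,M_\p}$, the product being over the height-one primes. We write $M(\chi)$ for a module on which $G$ acts by a character $\chi$, and $M[\mathfrak a]$ for the submodule killed by an ideal $\mathfrak a$. Functions on $G$ are extended $R$-linearly to the group ring $R[G]$. References to \cite{Y21} follow the numbering of the June 2021 version.
\end{notation}

\section{Preliminaries on eigenvectors and the ideal of reducibility}

The hypotheses of Theorem \ref{main} are in force from now on. Choose $g_0\in G$ with $\psi(g_0)\neq\psi'(g_0)$. The characteristic polynomial of $\rho(g_0)$ lies in $R[X]$ by (Lat-fr). It reduces to $(X-\psi(g_0))(X-\psi'(g_0))$ modulo $\m$, because $2\det\rho(g_0)=(\tr\rho(g_0))^2-\tr\rho(g_0^2)$. By Hensel's lemma it has roots $\lambda,\lambda'\in R$ with $\lambda-\lambda'\in R^\times$. Let $v,v'\in V$ be corresponding eigenvectors and put
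\[
e=\frac{g_0-\lambda'}{\lambda-\lambda'}\in R[G].
\]
Then $e$ acts on $V$ as the projection onto $Kv$ along $Kv'$.

\begin{lem}\label{split}
Every stable free lattice has the form $Rsv\oplus Rtv'$ with $s,t\in K^\times$.
\end{lem}

\begin{proof}
Such a lattice $T$ is an $R[G]$-module, so $T=eT\oplus(1-e)T$. The two summands are finitely generated and projective over the local ring $R$, hence free. They span the lines $Kv$ and $Kv'$, so each has rank one.
\end{proof}

By (Lat-fr) we may therefore scale $v$ and $v'$ so that $Rv\oplus Rv'$ is stable. In this basis
\[
\rho(g)=\begin{pmatrix}a(g)&b(g)\\ c(g)&d(g)\end{pmatrix}\in \mathrm{GL}_2(R),
\qquad
\rho(e)=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The next lemma is known, and we prove it to keep the paper self-contained.

\begin{lem}[cf.\ {\cite[Lemme 1]{BC06}}]\label{red}
The ideal $J$ exists and is generated by the products $b(g)c(h)$ for $g,h\in G$. Moreover $a \bmod J$ is one of $\vartheta,\vartheta'$.
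\end{lem}

\begin{proof}
Let $J_0$ be the ideal generated by these products. The identities
\begin{equation}\label{mult}
a(gh)=a(g)a(h)+b(g)c(h),\qquad d(gh)=d(g)d(h)+c(g)b(h)
\end{equation}
show that $\tr\rho=a+d$ is a sum of two characters modulo $J_0$.

Conversely, let $\tr\rho\equiv\chi+\chi'$ modulo a proper ideal $I$, with $\chi,\chi'$ characters. Put $\alpha=\chi(e)$ and $\alpha'=\chi'(e)$. From $\tr\rho(e)=\tr\rho(e^2)=1$ we get $\alpha+\alpha'=\alpha^2+\alpha'^2=1$, and hence $\alpha\alpha'=0$. Since $R/I$ is local, one of $\alpha,\alpha'$ is a unit, say $\alpha$. Then $\alpha'=0$ and $\alpha=1$, so
\[
a(g)=\tr\rho(eg)\equiv\alpha\chi(g)+\alpha'\chi'(g)=\chi(g)\pmod I .
\]
Thus $a$ is multiplicative modulo $I$, and \eqref{mult} gives $J_0\subset I$. This proves $J=J_0$. Taking $I=\m$ shows that $J$ is proper, and taking $I=J$ gives the last assertion.
\end{proof}

Interchanging $(\lambda,v)$ and $(\lambda',v')$ if necessary, we assume from now on that $a\bmod J=\vartheta$. In particular $\vartheta(e)=1$.

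\section{Proof of Theorem \ref{main}}

By (Ir), neither $b$ nor $c$ vanishes identically. Replacing $v$ by $\beta v$, where $\beta=\gcd b(G)$, divides $b$ by $\beta$, multiplies $c$ by $\beta$, and leaves $a,d$ unchanged. So we may assume that $\gcd b(G)=1$. Put $\delta=\gcd c(G)$. By Lemma \ref{red}, $\delta$ is also a greatest common divisor of the elements of $J$, that is,
\begin{equation}\label{delta}
J\subset(\delta)=\p_1^{n_1}\cdots\p_r^{n_r}.
\end{equation}

For $x\in K^\times$ put $T_x=Rx^{-1}v\oplus Rv'$. We need two computations. First, the matrix of $\rho(g)$ in the basis $x^{-1}v,\,v'$ is
\begin{equation}\label{matrix}
\begin{pmatrix}a(g)&x\,b(g)\\ x^{-1}c(g)&d(g)\end{pmatrix}.
\end{equation}
Second, let $x,x',y\in K^\times$ and put $z=yx'/x$. Then $yT_x=Rz\,x'^{-1}v\oplus Ry\,v'$. Hence $yT_x\subset T_{x'}$ if and only if $y,z\in R$, and in that case
\begin{equation}\label{quot}
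T_{x'}/yT_x\cong R/(z)\oplus R/(y),
\end{equation}
with $e$ acting as the projection onto the first summand.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove (2).

\emph{Vertices.} By Lemma \ref{split}, every stable free lattice is homothetic to some $T_x$. By \eqref{matrix}, $T_x$ is stable if and only if $x\,b(G)\subset R$ and $x^{-1}c(G)\subset R$. This says that $x\in R$ and $x\mid\delta$. By \eqref{quot}, $[T_x]=[T_{x'}]$ if and only if $x'/x\in R^\times$. In view of \eqref{delta}, the map
\[
\Phi_\vartheta([T_x])=(\ord_{\p_1}x,\dots,\ord_{\p_r}x)\qquad (x\mid\delta)
\]
is a bijection from the vertices of $\Cfr$ to those of $\rect$.

Now let $x,x'$ be divisors of $\delta$, corresponding to vertices $j,j'$. After a common scaling, any representatives $T\subset T'$ of $[T_x]$ and $[T_{x'}]$ are $T=yT_x$ and $T'=T_{x'}$, where $y,z\in R$ and $z/y=x'/x$.

\emph{Edges.} By \eqref{quot} we have $\mathrm{char}_R(T'/T)=(yz)$. This is a prime ideal exactly when one of $y,z$ is a unit and the other is a prime element. Such $y,z$ exist if and only if $x'/x$ or $x/x'$ is a prime element, that is, if and only if $j$ and $j'$ are adjacent. So $\Phi_\vartheta$ is an isomorphism of graphs.

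\emph{(i) implies (ii).} If $j\le j'$, then $x\mid x'$ and $T_x\subset T_{x'}$. The quotient is $R/(x'/x)$, generated by the class of $x'^{-1}v$. Since $v'\in T_x$, the matrix \eqref{matrix} for $T_{x'}$ shows that $G$ acts on this class by $a$. As $J\subset(\delta)\subset(x'/x)$, we obtain
\begin{equation}\label{final}
T_{x'}/T_x\cong R/(x'/x)\,(\vartheta)=R/\p_1^{j_1'-j_1}\cdots\p_r^{j_r'-j_r}\,(\vartheta),
\end{equation}
which is a quotient of $R/J\,(\vartheta)$.

\emph{(ii) implies (i).} If $T'/T$ is a quotient of $R/J\,(\vartheta)$, then $e$ acts on it by $\vartheta(e)=1$. So the summand $R/(y)$ in \eqref{quot} vanishes, and $y$ is a unit. Hence $x'/x=z/y\in R$, which means $j\le j'$. Also $T=T_x$, so \eqref{final} gives the last assertion of the theorem.
\end{proof}

\begin{rem}
Lemma \ref{split} holds equally for a stable reflexive lattice $T$. Indeed $eT$ and $(1-e)T$ are then reflexive of rank one, and such modules over a UFD are free. This recovers the freeness of stable reflexive lattices \cite[Proposition 3.6]{Y21}.
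\end{rem}

\begin{rem}
Completeness was used only through Hensel's lemma, so $R$ need only be Henselian. The theorem also holds when $\mathrm{char}\,R/\m=2$. We divided by $2$ in two places, and both can be avoided.
\begin{enumerate}
\item[(1)] By the Cayley--Hamilton theorem,
\[
\det\rho(g_0)\tr\rho(g_0)=\tr\rho(g_0)\tr\rho(g_0^2)-\tr\rho(g_0^3).
\]
The right-hand side reduces to $\psi(g_0)\psi'(g_0)\bigl(\psi(g_0)+\psi'(g_0)\bigr)$, and the last factor is non-zero in characteristic two. So $\det\rho(g_0)\equiv\psi(g_0)\psi'(g_0) \pmod{\m}$.
\item[(2)] In Lemma \ref{red}, the equality $\tr\rho(e^3)=1$ gives $3\alpha\alpha'=0$. Together with $2\alpha\alpha'=0$, this yields $\alpha\alpha'=0$.
\end{enumerate}
\end{rem}

\section{Application to invariants in residually reducible Hida deformations}

The control theorem of \cite{Y21} depends on knowing a certain group $H^0$ for each stable free lattice \cite[Proposition 4.10]{Y21}. With the matrix \eqref{matrix} in hand, this amounts to solving two linear equations.

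\begin{prp}\label{H0}
In the situation of Theorem \ref{main}, suppose that $J$ is principal and that $\vartheta$ is trivial. Let $R\to S$ be a local homomorphism of local rings, $\eta\colon G\to1+\m_S$ a character, and $N$ an $S$-module. If $T$ is a stable free lattice with $\Phi_\vartheta([T])=j$, then
\[
H^0\bigl(G,\,T\otimes_RN(\eta^{-1})\bigr)\cong N[\mathfrak a],
\]
where $\mathfrak a\subset S$ is generated by $\p_1^{n_1-j_1}\cdots\p_r^{n_r-j_r}$ and the elements $\eta(g)-1$ for $g\in G$.
\end{prp}

\begin{proof}
We may take $T=T_x$. Since $J$ is principal, $J=(\delta)$. By Lemma \ref{red}, $J$ is contained in the ideal generated by $c(G)$, which is therefore $(\delta)$ too. By \eqref{matrix}, an element $x^{-1}v\otimes u+v'\otimes u'$ is invariant if and only if
\[
(a(g)-\eta(g))\,u+x\,b(g)\,u'=0,\qquad x^{-1}c(g)\,u+(d(g)-\eta(g))\,u'=0
\]
for all $g\in G$. For $g=g_0$ the second equation reads $(\lambda'-\eta(g_0))u'=0$. As $\eta(g_0)\equiv1\equiv\lambda\not\equiv\lambda'\pmod{\m_S}$, it forces $u'=0$. The equations now say that $u$ is killed by $\delta/x$ and by every $a(g)-\eta(g)$. These elements generate $\mathfrak a$, because $a\equiv1\pmod{\delta}$.
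\end{proof}

\begin{example}
Let $R=\mathbb I$ be the coefficient ring of a Hida family whose representation of $G_{\mathbb Q}$ satisfies the hypotheses of Proposition \ref{H0}, as in \cite[\S 4.3]{Y21}. Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$, with topological generator $\gamma$. Take $S=\mathcal R=\mathbb I[[\Gamma]]$, let $\eta$ be the tautological character $G_{\mathbb Q}\to\Gamma\subset\mathcal R^\times$, and let $N$ be the Pontryagin dual $\mathcal R^\vee$. For the two-variable deformation $\mathcal A=T\otimes_{\mathbb I}\mathcal R^\vee(\eta^{-1})$ we obtain
\[
H^0(\mathbb Q,\mathcal A)\cong\mathcal R^\vee\bigl[\,\p_1^{n_1-j_1}\cdots\p_r^{n_r-j_r},\ \gamma-1\,\bigr].
\]
This is the non-trivial case of \cite[Proposition 4.10]{Y21}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BC06}
J. Bella\"iche, G. Chenevier,
\textit{Lissit\'e de la courbe de Hecke de $\mathrm{GL}_2$ aux points Eisenstein critiques.}
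J. Inst. Math. Jussieu 5 (2006), no. 2, 333--349.

\bibitem{BC09}
J. Bella\"iche, G. Chenevier,
\textit{Families of Galois representations and Selmer groups.}
Ast\'erisque 324 (2009).

\bibitem{BC14}
J. Bella\"iche, G. Chenevier,
\textit{Sous-groupes de $\mathrm{GL}_2$ et arbres.}
J. Algebra 410 (2014), 501--525.

\bibitem{BG}
J. Bella\"iche, P. Graftieaux,
\textit{Repr\'esentations sur un anneau de valuation discr\`ete complet.}
Math. Ann. 334 (2006), no. 3, 465--488.

\bibitem{Fo}
B. Forr\'as,
\textit{Graduated orders over completed group rings and conductor formul\ae.}
arXiv:2502.15560.

\bibitem{Ma}
B. Mazur,
\textit{How can we construct abelian Galois extensions of basic number fields?}
Bull. Amer. Math. Soc. (N.S.) 48 (2011), no. 2, 155--209.

\bibitem{OW}
A. Ophir, A. Weiss,
\textit{On Ribet's Lemma for $\mathrm{GL}_2$ modulo prime powers.}
arXiv:2111.01559.

\bibitem{Pl}
W. Plesken,
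\textit{Group rings of finite groups over $p$-adic integers.}
Lecture Notes in Mathematics 1026, Springer, 1983.

\bibitem{Ri}
K. Ribet,
\textit{A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$.}
Invent. Math. 34 (1976), no. 3, 151--162.

\bibitem{Se}
J.-P. Serre,
\textit{Trees.}
Springer Monographs in Mathematics, Springer, 2003.

\bibitem{Y19}
D. Yan,
\textit{Stable $\mathbb I$-free lattices and the two-variable algebraic $p$-adic $L$-functions in residually reducible Hida deformation.}
arXiv:1905.09233.

\bibitem{Y21}
D. Yan,
\textit{Stable free lattices in residually reducible Galois deformations and control theorem of Selmer groups.}
arXiv:2106.03608.

\end{thebibliography}
\end{document}
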